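# Short proofs for mechanism design with predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Lu gave a deterministic truthful single-item auction whose revenue guarantee depends on the error in the predicted values. We prove their theorem with one second-price rule and one case distinction. The resulting bound is stronger than theirs, and is exactly optimal at every error above the tolerance parameter. A similar rule proves their path-auction theorem and, at consistency 2, improves its robustness from $n^2$ to $2(n-1)$. We also include short, complete proofs of their scheduling and facility-location theorems.

## 1. Previous results and what is new

A mechanism receives public predictions of the agents' private data. For positive data $z_i$ with predictions $\hat z_i$, the *error* is
$$\eta=\max_i\max\{z_i/\hat z_i,\ \hat z_i/z_i\}.$$
The mechanism does not know $\eta$. Its *consistency* is its approximation ratio under correct predictions, and its *robustness* is its ratio under arbitrary predictions. It is *truthful* if honest reporting is a dominant strategy and, in settings with money, gives nonnegative utility.

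### The main theorem

One item is offered to $n\ge2$ bidders whose values and bids lie in $[1,h]$. Only the winner pays. The approximation ratio is the highest value divided by the revenue.

Xu and Lu [11, Theorem 2] proved that for every $\gamma\ge1$ there is a deterministic truthful auction with ratio at most $\min\{h,f(\eta)\}$, where
$$f(\eta)=\begin{cases}\gamma\eta,&\eta\le\gamma,\\ \max\{\gamma^2\eta^2,\ h\eta/\gamma^2\},&\eta>\gamma.\end{cases}$$

Their proof uses one mechanism for $n\ge3$ and another for $n=2$. Each branches on the spread of the predictions, and the analysis takes eight lemmas with nested cases. Later work treats randomized auctions [3] and other revenue benchmarks [7]. I know of no other proof of the deterministic theorem. We prove the following.

**Theorem 1.** *For every $n\ge2$ and $\gamma\ge1$ there is a deterministic truthful auction with ratio at most $\min\{h,g(\eta)\}$, where*
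$$g(\eta)=\begin{cases}\gamma\eta,&\eta\le\gamma,\\ \max\{\eta^2,\ h/\gamma\},&\eta>\gamma.\end{cases}$$

For $\eta>\gamma$ we have $\eta^2\le\gamma^2\eta^2$ and $h/\gamma\le h\eta/\gamma^2$. So $g\le f$, and Theorem 1 contains the theorem of Xu and Lu in full. To my knowledge, the mechanism, the proof and the improved bound are new. Section 2 contains the whole proof, and Section 3 shows that the bound is sharp.

### The other three settings

The auction theorem is the first of four headline results in [11]. We prove the other three as well.

| Setting | Bound in [11] | Bound proved here |
|---|---|---|
| Path auction, $1\le\gamma\le n^{1/3}$ | $\gamma(1+\eta)$ if $\eta\le\gamma$, otherwise $n^2/\gamma$ | $(\gamma+1)\min\{\eta^2/\gamma,\ n-1\}$ |
| Two facilities on a line | consistency $1+n/2$, robustness $2n-1$ | consistency $1+n/2$, robustness $n-1$ |
| Scheduling, $1\le\gamma\le m$ | $O(\min\{\gamma\eta^2,\ m^3/\gamma^2\})$ | $\min\{(1+\gamma)\eta^2,\ m^2/\gamma\}$ |

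- **Paths (Section 4).** To my knowledge, the mechanism and its bound are new. The payment analysis has no cases.
- **Facilities (Section 5).** The mechanism is that of [11], where truthfulness and robustness are imported from Lu, Sun, Wang and Zhu [8]. Fotakis and Tzamos [6] already noted the ratio $n-1$. The contribution here is a self-contained proof in which one inequality gives both guarantees.
- **Scheduling (Section 6).** I claim nothing new. The simplest proof I know is due to Christodoulou, Sgouritsa and Vlachos [5], and it is included for completeness. More involved mechanisms achieve constant consistency with $O(m)$ robustness [2, 4].

None of the proofs below relies on an outside result.

## 2. Proof of the main theorem

Write $v_i$, $b_i$ and $\hat v_i$ for the value, bid and predicted value of bidder $i$. We may assume $\hat v_i\in[1,h]$, because moving predictions into this interval cannot increase $\eta$, and $g$ is nondecreasing. Number the bidders so that $\hat v_1\ge\dots\ge\hat v_n$.

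> **Mechanism.** Give bidder $i$ the score
> $$s_i=\min\{b_i/\hat v_i,\ 1/\gamma\}.$$
> The highest score wins, with ties going to the smallest index. The winner $w$ pays
> $$R=\max\Big\{1,\ \hat v_w\max_{j\ne w}s_j\Big\}.$$

**Truthfulness.** Fix the bids of everyone except $i$, and put $t=\max_{j\ne i}s_j$. The price $p=\max\{1,\hat v_it\}$ that $i$ would pay does not depend on her bid. Every winning bid is at least $p$. A bid above $p$ has a score that exceeds $t$ or equals the cap $1/\gamma$, so it wins if any bid does. Thus an honest bidder never wins at a loss, and she wins whenever winning is possible and profitable.

**Revenue.** Since $R\ge1$, the ratio is at most $h$. Put $\mu=\max\{\gamma,\eta\}$. Under honest bidding every score is at least $1/\mu$, so $R\ge\hat v_w/\mu$. Let $k$ be a bidder of highest value.

- If $v_k\ge\hat v_k/\gamma$, then $s_k$ equals the cap, so $w\le k$. Hence
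$$R\ \ge\ \frac{\hat v_k}{\mu}\ \ge\ \frac{v_k}{\eta\mu}.$$
The ratio is at most $\eta\mu\le g(\eta)$.
- If $v_k<\hat v_k/\gamma$, then $\eta>\gamma$. The ratio is $v_k/R\le v_k<h/\gamma\le g(\eta)$. ∎

**Why the cases disappear.** The level $\hat v_1/\gamma$ comes from [11], where it is a reserve price. A reserve removes a bidder who falls below it, and with her the competition she provides. The extra reserves and the separate two-bidder mechanism of [11] compensate for that loss. We use the level as a cap instead, so nobody is removed. Ranking by transformed bids with threshold payments goes back to Myerson [9], and scaling bids by their predictions is used for scheduling in [2].

## 3. The bound is sharp

This section is not needed for Theorem 1. Fix a deterministic truthful auction, and let $\rho(\eta)$ be its worst ratio over instances with error at most $\eta$.

**Proposition 2.**

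1. *For every $\eta\ge1$, we have $\rho(\eta)\ge\min\{\eta^2,h\}$.*
2. *If $\rho(1)\le\gamma<\eta$, then $\rho(\eta)\ge h/\gamma$.*
3. *If $h>\gamma^4$ and $\rho(\gamma)\le\gamma^2$, then $\rho(\eta)\ge\gamma\eta$ for $1\le\eta\le\gamma$.*

By parts 1 and 2, Theorem 1 is exactly optimal among $\gamma$-consistent deterministic truthful auctions at every $\eta>\gamma$. By all three parts, when $h>\gamma^4$ its bound cannot be lowered at any error level without being raised at another. Part 2 is the argument of [11, Theorem 3], and part 3 is a pointwise variant of [11, Theorem 4].

*Proof.* Suppose a bidder wins with value $x$. Then she pays at most $x$. If only her value increases, she still wins and pays at most $x$, since otherwise she would prefer to report $x$. We use this in each part.

1. Predict $a=\min\{\eta,\sqrt h\}$ for everyone. If all values are 1, someone must win, or else $\rho(\eta)=\infty$. Raise that bidder's value to $a^2$. The error is $a$ and the revenue is at most 1, so the ratio is at least $a^2$.

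2. We may assume $h>\gamma$. Predict $(h,1,\dots,1)$ and take values $(x,1,\dots,1)$ with $\max\{1,h/\eta\}\le x<h/\gamma$. Bidder 1 must lose, since otherwise the revenue under correct predictions would be at most $x<h/\gamma$. So the ratio is at least $x$. Let $x$ tend to $h/\gamma$.

3. Predict $(h/\eta,1,\dots,1)$ and take values $(x,1,\dots,1)$ with $x=h/(\gamma\eta)>\gamma^2$. The error is $\gamma$, so bidder 1 must win. Raise her value to $h$. The error is now $\eta$, and the ratio is at least $h/x=\gamma\eta$. ∎

## 4. Frugal path auctions

As in [11, Theorem 5], the graph consists of at least two parallel source–sink paths, with $n$ edges in total. Each edge $e$ is an agent with private cost $c_e>0$, predicted cost $\hat c_e>0$ and bid $b_e$. Write $c(L)$ and $\hat c(L)$ for the sums over a path $L$. The mechanism buys one path. Its *frugal ratio* is its total payment divided by the cost $S$ of the second cheapest path.

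**Theorem 3.** *For every $\gamma\ge1$ there is a deterministic truthful mechanism with frugal ratio at most $(\gamma+1)\min\{\eta^2/\gamma,\ n-1\}$.*

We score each path separately, in the spirit of the min function mechanisms of Archer and Tardos [1].

> **Mechanism.** For each path $L$ and each edge $e\in L$, put
> $$a_e=\frac{\gamma\hat c_e}{\hat c(L)}+\frac1{|L|},\qquad s(L)=\max_{e\in L}\frac{b_e}{a_e}.$$
> Buy the path of lowest score $s(L)$, breaking ties in a fixed order. Pay each of its edges $a_et$, where $t$ is the lowest score among the other paths.

*Proof.* **Truthfulness.** Fix all bids except that of $e\in L$, and let $t$ be the lowest score of a path other than $L$. The price $a_et$ does not depend on $b_e$, and every winning bid is at most this price. A bid below the price makes $s(L)$ either smaller than $t$ or as small as $e$ can make it. So such a bid wins if any bid does. Truthfulness follows as in Section 2.

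**Payment.** The weights on each path sum to $\gamma+1$, so the total payment is $(\gamma+1)t$, where $t$ is the second lowest score. Put $K=\min\{\eta^2/\gamma,\ n-1\}$. Bounding $a_e$ below by each of its two terms gives
$$\frac{c_e}{a_e}\ \le\ \min\Big\{\frac{\eta\,\hat c(L)}{\gamma},\ |L|\,c_e\Big\}\ \le\ K\,c(L)\qquad(e\in L).$$
So the two cheapest paths both have score at most $KS$, and hence $t\le KS$. ∎

**This implies the bound of [11].** If $\eta\le\gamma$, the ratio is at most $\eta^2+\eta^2/\gamma\le\gamma(1+\eta)$. If $\gamma\le n^{1/3}$, then $(\gamma+1)(\gamma-1)^2\ge0$ gives $\gamma(\gamma+1)\le\gamma^3+1\le n+1$. So for every $\eta$ the ratio is at most $(\gamma+1)(n-1)<n^2/\gamma$.

Taking $\gamma=1$ gives the ratio $2\min\{\eta^2,n-1\}$. This single mechanism matches, up to a constant, the lower bound $\Omega(\eta^2)$ of [11, Theorem 6] throughout its range $\eta=O(\sqrt n)$.

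## 5. Two facilities on a line

There are $n$ agents with private locations on the real line, and there is no money. The mechanism places two facilities. An agent's cost is her distance to the nearer one, and $\mathrm{OPT}$ is the minimum total cost.

**Theorem 4.** *There is a deterministic truthful mechanism with consistency at most $1+n/2$ and robustness at most $n-1$.*

> **Mechanism** [8, 11]. Let $C$ be the larger cluster of agents in an optimal solution for the predicted locations. Choose as *dictator* an agent of $C$ whose predicted location is a median of that cluster. Place one facility at her report, and take this point as the origin. If the reports span $[-A,B]$, place the other facility at
> $$y=\begin{cases}\max\{2A,B\},&A\le B,\\ -\max\{A,2B\},&A>B.\end{cases}$$

*Proof.* The argument allows either formula to be used when $A=B$, so we may reflect the line freely.

**Truthfulness.** An honest dictator has cost zero. Consider another agent, located at $x\ge0$. Let the other agents' reports span $[-A,B']$, and put $r=\max\{2A,B'\}$. Whatever she reports, both facilities lie in $Z=(-\infty,0]\cup[r,\infty)$.

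Suppose she is honest. If the first formula applies, the facilities are $0$ and $\max\{r,x\}$. If the second applies, then $x\le A\le r/2$, and there is a facility at $0$. In both cases some facility is at a point of $Z$ nearest to $x$.

**Every agent's cost is at most $\mathrm{OPT}$.** Assume the first formula applies, so $A\le B\le y\le A+B$. An optimal solution cuts the line into a left and a right cluster. The diameters of these clusters sum to at most $\mathrm{OPT}$.

An agent at $x$ in the dictator's cluster has cost at most $|x|\le\mathrm{OPT}$. For an agent at $x$ in the other cluster there are two possibilities.

- If $x<0$, then $0$ and $B$ share a cluster. Her cost is at most $|x|\le A\le B\le\mathrm{OPT}$.
- If $x>0$, then $-A$ and $0$ lie in one cluster, and $x$ and $B$ lie in the other. Her cost is at most $y-x\le A+(B-x)\le\mathrm{OPT}$.

**Both guarantees follow.** Summing over the agents other than the dictator gives robustness $n-1$. Under correct predictions the dictator is at a median of $C$, so the agents of $C$ have total cost at most $\mathrm{OPT}$. At most $n/2$ agents remain, which gives consistency $1+n/2$. ∎

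## 6. Scheduling on unrelated machines

There are $m$ machines, and machine $i$ has a private processing time $t_{ij}>0$ for each job $j$. Its utility is its payment minus its load. Let $\mathrm{OPT}$ be the minimum makespan.

**Theorem 5** (Christodoulou, Sgouritsa and Vlachos [5]). *For every $\gamma\in[1,m]$ there is a deterministic truthful mechanism with makespan at most $\min\{(1+\gamma)\eta^2,\ m^2/\gamma\}\cdot\mathrm{OPT}$.*

Since $m^2/\gamma\le m^3/\gamma^2$, this contains [11, Theorem 7].

*Proof.* Let $j\mapsto\sigma(j)$ be an optimal schedule for the predicted times. Auction each job separately, as in Nisan and Ronen [10]. For job $j$, give machine $\sigma(j)$ weight 1 and every other machine weight $m/\gamma$. The lowest weighted bid wins, with ties broken in a fixed order. The winner receives the second lowest weighted bid divided by its own weight. Each machine wins below a price independent of its bid and loses above it. Utilities add over jobs, so the mechanism is truthful.

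Replacing true times by predicted times changes any makespan by a factor of at most $\eta$. So the true makespan $T$ of $\sigma$ is at most $\eta^2\,\mathrm{OPT}$. The jobs that stay on their machine $\sigma(j)$ put load at most $T$ on any machine. Every other job takes time at most $(\gamma/m)\,t_{\sigma(j)j}$, and these times sum to at most $\gamma T$. This gives the first bound.

Every job also takes time at most $(m/\gamma)\min_i t_{ij}$, and $\sum_j\min_i t_{ij}\le m\,\mathrm{OPT}$. This gives the second bound. ∎

## References

1. A. Archer and É. Tardos. Frugal path mechanisms. *SODA*, 2002.
2. E. Balkanski, V. Gkatzelis and X. Tan. Strategyproof scheduling with predictions. *ITCS*, 2023. arXiv:2209.04058.
3. I. Caragiannis and G. Kalantzis. Randomized learning-augmented auctions with revenue guarantees. arXiv:2401.13384, 2024.
4. H. Chan, J. Lin and C. Wang. Consistency–robustness tradeoffs for strategyproof scheduling with predictions. arXiv:2609.14088, 2026.
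5. G. Christodoulou, A. Sgouritsa and I. Vlachos. Mechanism design augmented with output advice. arXiv:2406.14165, 2024.
6. D. Fotakis and C. Tzamos. On the power of deterministic mechanisms for facility location games. *ACM Transactions on Economics and Computation* 2(4), 2014.
7. P. Lu, Z. Wan and J. Zhang. Competitive auctions with imperfect predictions. arXiv:2309.15414, 2023.
8. P. Lu, X. Sun, Y. Wang and Z. A. Zhu. Asymptotically optimal strategy-proof mechanisms for two-facility games. *EC*, 2010.
9. R. B. Myerson. Optimal auction design. *Mathematics of Operations Research* 6(1):58–73, 1981.
10. N. Nisan and A. Ronen. Algorithmic mechanism design. *Games and Economic Behavior* 35:166–196, 2001.
11. C. Xu and P. Lu. Mechanism design with predictions. *IJCAI*, 2022. Theorem numbers refer to arXiv:2205.11313.
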